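\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\ot{\otimes}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\Dd{{\mathcal D}}
\def\Oo{{\mathcal O}}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\def\ev{{\rm ev}}
\def\dd{{\dagger\dagger}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact rings without self-duality]{The dual of a Morita context and exact rings without self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azumaya's conjecture that every exact artinian ring has a self-duality is disproved. The counterexamples come from Morita contexts and are analysed through their representations. First, an exact ring with commutative residue fields, and hence with a polynomial identity, is constructed that has a faithful left module of length three but no such right module. Second, the dual of a context with zero pairings is computed from its cofree representations. This leads to exact rings whose successive Morita duals recur with any prescribed period $n\geq 2$, or never recur. These rings exist in every characteristic. They can be chosen to be hereditary with radical square zero, local of length four, or locally distributive.
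\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over an Artin algebra the finitely generated left modules and the finitely generated right modules form dual categories. Since the work of Morita \cite{Mor} and Azumaya \cite{Azu:dual} it has been a basic problem to decide which other artinian rings have such a {\em self-duality}. Some hypothesis is needed. Extensions of division rings with unequal left and right degrees \cite{Coh:skew, Sch} give artinian rings that have no duality at all, or that are dual only to a different ring. In 1983 Azumaya \cite{Azu:exact} singled out the {\em exact} rings, in which this imbalance cannot occur. He proved that an exact ring is always dual to some ring, and he conjectured that it is dual to itself.

Exact rings include serial rings, the more general locally distributive rings \cite{CFH}, and artinian duo rings \cite{Hab}. For serial rings the conjecture was established by Dischinger and M\"uller \cite{DM} and by Waschb\"usch \cite{Was}, after partial results of Haack \cite{Haa}. Xue \cite{Xue:duo} confirmed it for a class of duo rings and Belzner \cite{Bel} for a class of locally distributive rings. Koike \cite{Koi} studied the weaker property of {\em almost self-duality}, which asks only for a finite chain of dualities leading from a ring back to itself. The monograph \cite{Xue:book} surveys the problem. To the best of our knowledge the conjecture has remained open, even for locally distributive rings. In this paper it is shown to be false.

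Our examples can be phrased in terms of the description of Morita contexts given by Brzezi\'nski, Vazquez Marquez and Vercruysse \cite{BVV}. They attach to a context its Eilenberg-Moore category, and they recover the context from two forgetful functors on this category and their left adjoints. For contexts of rings the same two functors also have right adjoints, and these determine the Morita dual. A self-duality therefore amounts to an isomorphism between the contexts obtained from the left adjoints and from the right adjoints. We build contexts from differential and difference operators for which there is no such isomorphism.

Section~\ref{sec.contexts} collects the required facts on dualities and contexts, and computes the dual of a context with zero pairings.

Section~\ref{sec.PI} contains the first counterexample, Theorem~\ref{thm.PI}. It is a ring of triangular $3\times 3$ matrices whose entries are operators on a field of rational functions. It is exact, it satisfies a polynomial identity, and its shortest faithful left module is shorter than every faithful right module.

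In Section~\ref{sec.iterated} we follow a context through repeated dualisation. Theorem~\ref{thm.periods} provides hereditary, local and locally distributive exact rings whose successive duals have any given period $n\geq 2$, or are pairwise not Morita equivalent. Thus the conjecture fails for locally distributive rings, and it is not rescued by passing to almost self-duality. Section~\ref{sec.remarks} shows that the hereditary example is as small as possible among triangular $2\times2$ rings, and lists the cases that remain undecided.

All rings have a unit, and `artinian' means artinian on both sides. Endomorphisms of left modules are written on the right when they are regarded as a ring. Automorphisms and differential operators are written on the left, and an element of a field is identified with the operator of multiplication by it.

\section{Dualities and Morita contexts}\label{sec.contexts}

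This section fixes the terminology and explains how the dual of a ring is read off from the representations of a context.

\subsection{Dualities and exact rings}\label{sec.dual}

Let $R$ be left artinian and $S$ right artinian. A {\em duality from $R$ to $S$} is a contravariant equivalence between finitely generated left $R$-modules and finitely generated right $S$-modules. It is a {\em self-duality} if $S=R$. A ring has an {\em almost self-duality} if a finite chain of dualities leads from it back to itself.

We use the theorem of Morita and Azumaya in the following form; see \cite[\S\S 23, 30]{AF}. A duality from $R$ to $S$ exists if and only if $S\cong\End({}_RU)$ for a finitely generated injective cogenerator ${}_RU$, and every duality has the form $\Hom_R(-,U)$. In this case $U_S$ is also a finitely generated injective cogenerator, and $R=\End(U_S)$.

Suppose that $R$ is basic and that its minimal injective cogenerator $U$ is finitely generated. Write $R^\vee=\End({}_RU)$. This ring is basic, and every ring to which there is a duality from $R$ is Morita equivalent to it. Since $R$ is basic, $U$ is also the minimal injective cogenerator on the right. Hence $R$ and $R^\vee$ determine each other up to isomorphism, and $R$ has a self-duality if and only if $R\cong R^\vee$.

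\begin{lemma}\label{lem.faithful}
If an artinian ring $R$ has a self-duality and a faithful left module of finite length $l$, then it has a faithful right module of length $l$.
\end{lemma}

\begin{proof}
Let $X$ be the left module and $X^*=\Hom_R(X,U)$ its dual, which also has length $l$. As $R$ is artinian and $X$ is faithful, $R$ embeds in some $X^m$. Dually, $(X^*)^m$ maps onto $R^*=U_R$. Since $U_R$ is faithful, so is $X^*$.
\end{proof}

\begin{definition}[\cite{Azu:exact}]
A left artinian ring $R$ is {\em exact} if it has a composition series of two-sided ideals such that every endomorphism of each factor, as a left $R$-module, is right multiplication by an element of $R$. An artinian ring is {\em locally distributive} if all its indecomposable projective left and right modules have distributive lattices of submodules.
\end{definition}

Call a bimodule a {\em line} if it is simple both as a left and as a right module. A ring with a finite chain of ideals whose factors are lines is artinian and exact. Indeed, if $t$ is a non-zero element of a line $T$, then $T=Rt=tR$. An endomorphism of ${}_RT$ sends $t$ to $tr$ for some $r\in R$, and it is then right multiplication by $r$.

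\subsection{The Eilenberg-Moore category of a context}\label{sec.EM}

A {\em Morita context} $\TT=(\Lambda,\Gamma,M,N,\mu,\nu)$ consists of rings $\Lambda$ and $\Gamma$, bimodules ${}_\Lambda M_\Gamma$ and ${}_\Gamma N_\Lambda$, and pairings $\mu:M\ot_\Gamma N\to\Lambda$ and $\nu:N\ot_\Lambda M\to\Gamma$ which make
$$
R(\TT)=\begin{pmatrix}\Lambda&M\\ N&\Gamma\end{pmatrix}
$$
an associative ring. A {\em left representation} of $\TT$ is a quadruple $(X,Y,v,w)$. Here $X$ is a left $\Lambda$-module, $Y$ is a left $\Gamma$-module, and $v:M\ot_\Gamma Y\to X$ and $w:N\ot_\Lambda X\to Y$ are module maps such that
$$
v(m\ot w(n\ot x))=\mu(m\ot n)x,\qquad w(n\ot v(m\ot y))=\nu(n\ot m)y .
$$
These quadruples form the Eilenberg-Moore category of $\TT$, which is the category of left $R(\TT)$-modules \cite[\S\S 3.2, 5.2]{BVV}. Right representations are defined symmetrically.

The forgetful functors that select $X$ and $Y$ have left adjoints
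$$
X\mapsto (X,\;N\ot_\Lambda X),\qquad Y\mapsto(M\ot_\Gamma Y,\;Y),
$$
and this double adjunction returns $\TT$ \cite[\S\S 3.3, 3.4]{BVV}. The same functors have right adjoints
$$
X\mapsto (X,\;\Hom_\Lambda(M,X)),\qquad Y\mapsto(\Hom_\Gamma(N,Y),\;Y),
$$
whose values we call {\em cofree representations}.

\subsection{From cofree representations to the dual context}

Assume now that $\mu$ and $\nu$ are zero. As in \cite[\S 5.3]{BVV}, the two forgetful functors can be merged into one, with values in modules over $B=\Lambda\times\Gamma$. Then $R(\TT)$ is the trivial extension $B\ltimes P$, that is, the ring $B\oplus P$ with $P^2=0$, for $P=M\oplus N$.

For any $\Lambda$-$\Gamma$ bimodule $M$ put
$$
M^\dagger=\Hom_\Lambda({}_\Lambda M,{}_\Lambda\Lambda),\qquad (bfa)(m)=f(mb)a .
$$
This is a $\Gamma$-$\Lambda$ bimodule. Note that $M^\dd$ is again formed from {\em left} linear maps, so there is no evaluation map $M\to M^\dd$. The following computation is of a known type (compare \cite{Mul, Xue:book}). We include it because the sides matter.

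\begin{proposition}\label{prop.dual}
Let $B$ be a basic quasi-Frobenius ring. Let $P$ be a $B$-bimodule that is finitely generated on both sides and such that $P^\dagger$ is finitely generated on the left. Then $(B\ltimes P)^\vee\cong B\ltimes P^\dd$.
\end{proposition}

\begin{proof}
Put $R=B\ltimes P$. The right adjoint of the forgetful functor sends $B$ to $U=\Hom_B(R,B)=B\oplus P^\dagger$, with the action
$$
b\,(y,f)=(by,bf),\qquad p\,(y,f)=(f(p),0)\qquad (b\in B,\ p\in P).
$$
The forgetful functor is exact and faithful, and ${}_BB$ is an injective cogenerator. Hence $U$ is an injective cogenerator, and it has finite length. Its socle is the socle of ${}_BB$, which contains each simple module exactly once. Thus $U$ is minimal.

By adjunction, composition with the first projection identifies $\End({}_RU)$ with $\Hom_B(U,B)=B\oplus P^\dd$. The endomorphism corresponding to $(b,g)$ is
$$
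(y,f)\mapsto (yb+g(f),\;fb).
$$
Applying $(b,g)$ and then $(b',g')$ gives $(bb',\,gb'+bg')$. This is the product of $B\ltimes P^\dd$.
\end{proof}

\begin{corollary}\label{cor.dual}
Let $\Lambda$ and $\Gamma$ be basic quasi-Frobenius rings. Let $M$ and $N$ be finitely generated on both sides, and let $M^\dagger$ and $N^\dagger$ be finitely generated on the left. Then
$$
R(\Lambda,\Gamma,M,N,0,0)^\vee\cong R(\Lambda,\Gamma,M^\dd,N^\dd,0,0).
$$
\end{corollary}

\section{A counterexample with commutative residue fields}\label{sec.PI}

Here we construct a context that has a faithful left representation of length three and no faithful right representation of that length.

\subsection{A context of operators}\label{sec.operators}

Let $K=\QQ(x_i:i\in\ZZ)$. Let $\sigma$ be the automorphism $x_i\mapsto x_{i+1}$, and write $\partial_i=\partial/\partial x_i$ and $\partial=\partial_0$. For $f\in\QQ[t]$ define the derivation
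$$
W_f=\sum_{i\geq1}f(x_i)\,\partial_i .
$$
The sum is finite on each element of $K$. With $[f,g]=fg'-gf'$, one has
\begin{equation}\label{eq.rel}
\partial W_f=W_f\partial,\qquad W_f\,\sigma=\sigma\,\bigl(f(x_0)\partial+W_f\bigr),\qquad [W_f,W_g]=W_{[f,g]} .
\end{equation}
Inside the ring of additive operators on $K$ put
$$
\Dd=K\,\id+K\sigma+K\partial+KW_1+KW_{t^3},
$$
and let $\Dd^2$ be the additive span of all products of two elements of $\Dd$. Both are $K$-bimodules, since $\sigma a=\sigma(a)\sigma$ and $\xi a=a\xi+\xi(a)$ for every derivation $\xi$. Define
\begin{equation}\label{eq.R}
R=\begin{pmatrix}K&\Dd&\Dd^2\\0&K&\Dd\\0&0&K\end{pmatrix}.
\end{equation}
This is the ring of the context with $\Lambda=K$, $\Gamma=\left(\begin{smallmatrix}K&\Dd\\0&K\end{smallmatrix}\right)$, $M=(\Dd\ \ \Dd^2)$ and $N=0$.

\begin{lemma}\label{lem.R}
The ring $R$ is artinian and exact, it satisfies a polynomial identity, and it has a faithful left module of length three.
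\end{lemma}

\begin{proof}
The partial sums in the definition of $\Dd$ form a chain of sub-bimodules whose factors are lines. A tensor product of lines over $K$ is a line, so $\Dd\ot_K\Dd$ has such a chain too. So does its quotient $\Dd^2$, because lines are simple bimodules. Running through the corner $\Dd^2$, then the two copies of $\Dd$, and then the diagonal gives a chain of ideals of $R$ whose factors are lines.

Commutators in $R$ are strictly upper triangular, so a product of three commutators is zero. Finally, $R$ acts faithfully on the columns $K^3$, and this module has length three.
\end{proof}

\subsection{Right representations of length three}

A faithful right representation of minimal conceivable length would let the operators act on $K$ from the right.

\begin{lemma}\label{lem.right}
Suppose that $R$ has a faithful right module of length at most three. Then there are an operator $S=s\sigma^{-1}$ on $K$ with $s\in K^\times$, an operator $L=\partial+u$ with $u\in K$, and, for $f\in\{1,t^3\}$, operators $L_f=W_f+u_f$ with $u_f\in K$, such that
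\begin{equation}\label{eq.L}
LL_f=L_fL,\qquad SL_fS^{-1}=L\,f(x_0)+L_f .
\end{equation}
\end{lemma}

\begin{proof}
A right representation consists of $K$-spaces $Y_1,Y_2,Y_3$ and $K$-linear maps
$$
Y_1\ot_K\Dd\to Y_2,\qquad Y_2\ot_K\Dd\to Y_3,\qquad Y_1\ot_K\Dd^2\to Y_3
$$
with $(y\cdot m)\cdot m'=y\cdot(mm')$. Its length is the sum of the three dimensions. Faithfulness forces each $Y_i$ to be non-zero, so each has dimension one.

The element $\id\in\Dd$ gives $K$-linear maps $Y_1\to Y_2\to Y_3$. They are non-zero by faithfulness, and hence bijective. Use them to identify all three spaces with $K$. Since $m\,\id=\id\,m$ in $\Dd^2$, the two actions of $m\in\Dd$ become one operator $\rho(m)$ on $K$. The map $\rho$ is additive and injective, $\rho(\id)=\id$, and
\begin{gather*}
\rho(amb)=b\,\rho(m)\,a\qquad(a,b\in K),\\
\textstyle\sum m_im_i'=0\ \Longrightarrow\ \sum\rho(m_i')\rho(m_i)=0 .
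\end{gather*}

If $\xi\in\Dd$ is a derivation, then $\xi a-a\xi=\xi(a)$ gives $[-\rho(\xi),a]=\xi(a)$. So $-\rho(\xi)-\xi$ is $K$-linear, that is, an element of $K$. Likewise $\sigma a=\sigma(a)\sigma$ gives $a\rho(\sigma)=\rho(\sigma)\sigma(a)$. So $\rho(\sigma)=s\sigma^{-1}$, and $s\neq0$ by injectivity.

Put $S=\rho(\sigma)$, $L=-\rho(\partial)$ and $L_f=-\rho(W_f)$. For $f\in\{1,t^3\}$ the first two equalities in \eqref{eq.rel} hold in $\Dd^2$, and they translate into \eqref{eq.L}.
\end{proof}

\begin{proposition}\label{prop.none}
No operators $S$, $L$, $L_1$, $L_{t^3}$ as in Lemma~\ref{lem.right} exist.
\end{proposition}

\begin{proof}
Suppose that they do. Choose a non-zero polynomial $h\in\QQ[x_i:i\in\ZZ]$ that clears the denominators of $s$, $s^{-1}$, $u$, $u_1$ and $u_{t^3}$. Let $\Oo\subset K$ be the ring obtained from the polynomial ring by inverting all $\sigma^j(h)$, $j\in\ZZ$. It is stable under $\sigma^{\pm1}$, all $\partial_i$ and all $W_f$.

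We first extend \eqref{eq.L} to every polynomial $f$. Let $\mathfrak g$ be the set of $f\in\QQ[t]$ for which \eqref{eq.L} holds with some operator $L_f=W_f+u_f$, $u_f\in\Oo$. It is a $\QQ$-subspace. Let $f,g\in\mathfrak g$. Then
$$
[L_f,L_g]=W_{[f,g]}+W_f(u_g)-W_g(u_f)
$$
has the required form and commutes with $L$. Both $L_f$ and $L_g$ commute with $L$ and with $x_0$. Moreover, $[L,x_0]=1$ gives
$$
[L\,f(x_0),\,L\,g(x_0)]=L\,[f,g](x_0).
$$
Therefore
$$
S[L_f,L_g]S^{-1}=[L\,f(x_0)+L_f,\;L\,g(x_0)+L_g]=L\,[f,g](x_0)+[L_f,L_g],
$$
and $[f,g]\in\mathfrak g$. Now $\mathfrak g$ contains $1$ and $t^3$, while $[1,t^m]=mt^{m-1}$ and $[t^2,t^m]=(m-2)t^{m+1}$. Hence $\mathfrak g=\QQ[t]$.

Put $V_f=\sigma^{-1}W_f\sigma=\sum_{i\geq0}f(x_i)\partial_i$. Then
\begin{align*}
SL_fS^{-1}&=V_f+\sigma^{-1}(u_f)-s^{-1}V_f(s),\\
L\,f(x_0)+L_f&=V_f+f'(x_0)+uf(x_0)+u_f .
\end{align*}
So for every $f\in\QQ[t]$ the following equality holds in $\Oo$:
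\begin{equation}\label{eq.cob}
\sigma^{-1}(u_f)-u_f=f'(x_0)+uf(x_0)+s^{-1}\sum_{i\geq0}f(x_i)\,\partial_i(s).
\end{equation}

Choose $n\geq1$ such that the indices of the variables of $h$ lie among $n$ consecutive integers. The substitution $x_i\mapsto p_{i\bmod n}$ turns each $\sigma^j(h)$ into a non-zero polynomial in $p_0,\dots,p_{n-1}$, and only finitely many polynomials arise in this way. Pick distinct rational values of the $p_i$ at which none of them vanishes. This defines a ring homomorphism $\ev:\Oo\to\QQ$ with $\ev\circ\sigma^n=\ev$.

By Hermite interpolation there is $f\in\QQ[t]$ with $f(p_i)=0$ and $f'(p_i)=1$ for all $i$. Apply $\sum_{j=0}^{n-1}\ev\circ\sigma^j$ to \eqref{eq.cob}. The left side telescopes to $0$. On the right, every term with a factor $f(x_i)$ vanishes, and $f'(x_0)$ contributes $n$. Thus $0=n$ in $\QQ$, which is absurd.
\end{proof}

\subsection{Failure of self-duality}

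The preceding statements combine to give the first main result.

\begin{theorem}\label{thm.PI}
The ring \eqref{eq.R} is an exact artinian ring with commutative residue fields and radical cube zero. It satisfies a polynomial identity and has no self-duality. In particular, Azumaya's conjecture is false.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.R} the ring is exact, satisfies a polynomial identity and has a faithful left module of length three. By Lemma~\ref{lem.right} and Proposition~\ref{prop.none} it has no faithful right module of length three. Lemma~\ref{lem.faithful} rules out a self-duality.
\end{proof}

\begin{remark}
The operators $L$ and $L_f$ behave like Lie derivatives of a volume form in infinitely many variables. A commutative ring which is a left, but not a right, module over a ring of its differential operators was found in the setting of Lie-Rinehart algebras by Kr\"ahmer and Rovi \cite{KR}. The last step of Proposition~\ref{prop.none} is the periodic orbit test for coboundaries, familiar from Liv\v{s}ic theory.
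\end{remark}

\section{Iterated duals}\label{sec.iterated}

We now turn to contexts with zero pairings, for which Corollary~\ref{cor.dual} can be applied repeatedly. Division rings of coefficients replace the field $K$.

\subsection{Double duals of small bimodules}\label{sec.small}

For an automorphism $\varphi$ of a ring $A$, let $L(\varphi)=\ell A$ be the bimodule that is free of rank one on the right, with $a\ell=\ell\varphi(a)$.

Let $\sigma$ be an automorphism of a division ring $D$. A {\em $\sigma$-derivation} is an additive map $\delta:D\to D$ with $\delta(ab)=a\delta(b)+\delta(a)\sigma(b)$. It defines a bimodule $E(\sigma,\delta)$ with right basis $\eps_0,\eps_1$ and
$$
a\eps_0=\eps_0a,\qquad a\eps_1=\eps_1\sigma(a)+\eps_0\delta(a).
$$
Both $\eps_0D$ and $E(\sigma,\delta)/\eps_0D$ are lines. For $a,c\in D$,
\begin{equation}\label{eq.inner}
a(\eps_1+\eps_0c)\in(\eps_1+\eps_0c)D\iff\delta(a)=c\sigma(a)-ac .
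\end{equation}
If this holds for one $c$ and all $a$, then $\delta$ is called {\em inner}. When $\delta$ is not inner, $\eps_0D$ is the only proper non-zero sub-bimodule.

\begin{lemma}\label{lem.double}
One has $L(\varphi)^\dagger\cong L(\varphi^{-1})$, and hence $L(\varphi)^\dd\cong L(\varphi)$. The bimodule $E(\sigma,\delta)^\dagger$ has dimension two on each side, and
$$
E(\sigma,\delta)^\dd\cong E(\sigma,\sigma\delta\sigma^{-1}).
$$
\end{lemma}

\begin{proof}
Suppose that a bimodule $P$ has a finite left basis $(p_i)$ with $p_ib=\sum_l\varphi_{il}(b)p_l$. Then the dual basis $(f_i)$ is a right basis of $P^\dagger$, and $bf_l=\sum_if_i\varphi_{il}(b)$. Since $\ell b=\varphi^{-1}(b)\ell$, this gives the first claim.

In $E(\sigma,\delta)$ the elements $\eps_0,\eps_1$ form a left basis, with
$$
\eps_0b=b\eps_0,\qquad \eps_1b=\sigma^{-1}(b)\eps_1-\delta\sigma^{-1}(b)\eps_0 .
$$
Hence $bf_0=f_0b-f_1\delta\sigma^{-1}(b)$ and $bf_1=f_1\sigma^{-1}(b)$. It follows that $f_0,f_1$ is also a left basis, with
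$$
f_0b=bf_0+\sigma\delta\sigma^{-1}(b)f_1,\qquad f_1b=\sigma(b)f_1 .
$$
The next dual basis therefore satisfies $bg_0=g_0b$ and $bg_1=g_1\sigma(b)+g_0\,\sigma\delta\sigma^{-1}(b)$.
\end{proof}

The passage from $\delta$ to $\sigma\delta\sigma^{-1}$ is the familiar action of the square of an antipode on a skew-primitive element. The double dual thus moves $\delta$ while it fixes every automorphism. It remains to find a division ring on which no automorphism has the same effect.

\subsection{Operators on a free field}

Fix a prime field $k$ and $n\in\{2,3,\dots\}\cup\{\infty\}$. Put $G=\ZZ/n\ZZ$, with $G=\ZZ$ if $n=\infty$. Let $D$ be the free field over $k$ on the set
$$
X=\{x_{g,m}: g\in G,\ m\in\ZZ\}.
$$
We need only the following result of Cohn \cite[Chapter~7]{Coh:fir}. The division ring $D$ contains $k\langle X\rangle$, is generated by $X$, and is obtained from $k\langle X\rangle$ by universally inverting all full matrices.

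It follows that permutations of $X$ extend to automorphisms of $D$. Also, any map from $X$ to a $D$-bimodule $P$ extends uniquely to a derivation $D\to P$. This is because a matrix over $D\ltimes P$ is invertible as soon as its image over $D$ is.

For $x\in X$ let $d_x:D\to D\ot_kD$ be the usual non-commutative partial derivative. It sends $x$ to $1\ot1$ and the other variables to $0$. For $Y\subseteq X$ let $D_Y$ be the division subring generated by $Y$. Then $d_x(D_Y)\subseteq D_Y\ot D_Y$, and $d_x(D_Y)=0$ if $x\notin Y$. In particular the set
$$
\supp a=\{x\in X: d_xa\neq0\}
$$
is finite for each $a\in D$. Write $(p\ot q)\mathbin{\#}y=pyq$. Every derivation $\xi:D\to P$ satisfies
\begin{equation}\label{eq.chain}
\xi(a)=\sum_{x\in\supp a}d_xa\mathbin{\#}\xi(x),
\end{equation}
since both sides are derivations that agree on $X$.

\begin{lemma}\label{lem.supp}
Every $a\in D$ lies in $D_{\supp a}$. If $\pi$ is a permutation of $X$, then $\supp\pi(a)=\pi(\supp a)$. The centre of $D$ is $k$.
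\end{lemma}

\begin{proof}
Put $Y=\supp a$. The derivation $b\mapsto b\ot1-1\ot b$ with values in $D\ot_{D_Y}D$ vanishes on $Y$. By \eqref{eq.chain} it vanishes on $a$. Hence $1$ and $a$ are right linearly dependent over $D_Y$, that is, $a\in D_Y$.

Consequently $\supp\pi(a)\subseteq\pi(\supp a)$, and the same argument for $\pi^{-1}$ gives equality. If $a$ is central and $y\notin\supp a$, then $0=d_y(ay-ya)=a\ot1-1\ot a$, so $a\in k$.
\end{proof}

Define automorphisms $\sigma$ and $\tau$ and a $\sigma$-derivation $\delta$ of $D$ by $\sigma(x_{g,m})=x_{g+1,m}$ and
$$
\tau(x_{g,m})=\begin{cases}x_{g,m}&g=0,\\ x_{g,m+1}&g\neq0,\end{cases}
\qquad
\delta(x_{g,m})=\begin{cases}0&g=0,\\ x_{g,2m}&g\neq0.\end{cases}
$$
For $j\in G$ put $\delta_j=\sigma^j\delta\sigma^{-j}$. This $\sigma$-derivation sends $x_{g,m}$ to $0$ if $g=j$, and to $x_{g,2m}$ otherwise. It is not inner. Indeed, given $c$, take $g\neq j$ and $m$ large. Then $x_{g,2m}$ is not in the support of $c\sigma(x_{g,m})-x_{g,m}c$.

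Call a subset of $D$ {\em small} if it is contained in a finitely generated division subring, or equivalently in $D_Y$ for a finite $Y$. Smallness is preserved by all automorphisms of $D$. For $u\in D^\times$ and $c\in D$ set
$$
Z_j(u,c)=\{a\in D:\ \tau(a)=u^{-1}au,\ \ \delta_j(a)=c\sigma(a)-ac\}.
$$

\begin{proposition}\label{prop.small}
The set $Z_0(1,0)$ is not small. If $j\neq0$, then $Z_j(u,c)$ is small for all $u$ and $c$.
\end{proposition}

\begin{proof}
The set $Z_0(1,0)$ contains the infinitely many variables $x_{0,m}$, so it is not small.

Let $j\neq0$, $a\in Z_j(u,c)$ and $Y=\supp a$. The first defining equation and Lemma~\ref{lem.supp} give
$$
\tau(Y)\subseteq Y\cup\supp u,\qquad Y\subseteq\tau(Y)\cup\supp u .
$$
Suppose that $Y$ contains variables $x_{g,m}$ for some fixed $g\neq0$, and let $m_-$ and $m_+$ be the least and greatest such $m$. Then $x_{g,m_-}\in Y\setminus\tau(Y)$ and $x_{g,m_++1}\in\tau(Y)\setminus Y$. So both variables belong to $\supp u$. Hence all variables of $Y$ with $g\neq0$ lie in a finite set $F$ that depends only on $u$.

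Choose $N\geq0$ with $|m|\leq N$ for all $x_{g,m}\in F\cup\supp c$. Suppose that $Y$ contains a variable $x=x_{0,m}$ with $|m|>N$, and take one with $|m|$ maximal. Put $y=x_{0,2m}$, and let $Y'$ consist of all $x_{g,m'}$ with $|m'|\leq|m|$. This set is $\sigma$-stable, contains $Y$ and $\supp c$, and does not contain $y$. Therefore $d_y(c\sigma(a)-ac)=0$.

On the other hand, \eqref{eq.chain} reads
$$
\delta_j(a)=\sum_{x'\in Y}\bigl((\id\ot\sigma)\,d_{x'}a\bigr)\mathbin{\#}\delta_j(x'),
$$
with all tensors in $D_{Y'}\ot D_{Y'}$. Each $\delta_j(x')$ is zero or a variable. Since $j\neq0$, it equals $y$ exactly when $x'=x$. Thus
$$
d_y\delta_j(a)=(\id\ot\sigma)\,d_xa\neq0,
$$
a contradiction.

So $Y$ is contained in the finite set $F\cup\{x_{0,m}:|m|\leq N\}$, which does not depend on $a$. Lemma~\ref{lem.supp} completes the proof.
\end{proof}

\subsection{Hereditary rings and local rings}

For $j\in G$ put $M_j=E(\sigma,\delta_j)\oplus L(\tau)$, and define
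$$
T_j=\begin{pmatrix}D&M_j\\0&D\end{pmatrix},\qquad O_j=D\ltimes M_j .
$$
The bimodule $M_j$ has a chain of three lines, so both rings are artinian and exact. Both have radical $M_j$, of square zero. The ring $T_j$ is hereditary, and $O_j$ is local of length four. Lemma~\ref{lem.double} gives $M_j^\dd\cong M_{j+1}$. By Corollary~\ref{cor.dual} and Proposition~\ref{prop.dual},
\begin{equation}\label{eq.TO}
T_j^\vee\cong T_{j+1},\qquad O_j^\vee\cong O_{j+1}.
\end{equation}

\begin{lemma}\label{lem.TO}
If $T_0\cong T_j$ or $O_0\cong O_j$, then $j=0$.
\end{lemma}

\begin{proof}
Restrict the isomorphism to the radicals. This gives automorphisms $\alpha,\beta$ of $D$ and an additive bijection $M_0\to M_j$ that is $\alpha$-semilinear on the left and $\beta$-semilinear on the right. The summands $E(\sigma,\delta_j)$ and $L(\tau)$ are indecomposable bimodules of lengths two and one. By the Krull-Schmidt theorem there are bijections
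$$
\phi:E(\sigma,\delta_0)\to E(\sigma,\delta_j),\qquad \psi:L(\tau)\to L(\tau)
$$
that are semilinear in the same way. As $\phi$ preserves the unique proper non-zero sub-bimodule,
$$
\phi(\eps_0)=\eps_0p,\qquad\phi(\eps_1)=(\eps_1+\eps_0c)r,\qquad\psi(\ell)=\ell q
$$
for some $p,q,r\in D^\times$ and $c\in D$.

Let $a\in Z_0(1,0)$ and $a'=\alpha(a)$. In $M_0$ we have $a\eps_0=\eps_0a$, $a\ell=\ell a$ and $a\eps_1\in\eps_1D$. The first two equalities give $a'p=p\beta(a)$ and $\tau(a')q=q\beta(a)$. So $\tau(a')=u^{-1}a'u$ with $u=pq^{-1}$. The third relation and \eqref{eq.inner} give $\delta_j(a')=c\sigma(a')-a'c$. Thus $\alpha(Z_0(1,0))\subseteq Z_j(u,c)$, and $j=0$ by Proposition~\ref{prop.small}.
\end{proof}

\subsection{Locally distributive rings}

The rings $T_j$ and $O_j$ are not locally distributive. To obtain that property we encode $\delta$ and $\tau$ in the two round trips of a context.

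Let $A=D\oplus Dz$, with $za=\sigma(a)z$ and $z^2=0$. The only proper non-zero one-sided ideal of $A$ is $Dz=zD$, so $A$ is local, uniserial and quasi-Frobenius. The formula
$$
\theta(a+bz)=a+(b+\delta(a))z
$$
defines an automorphism of $A$. Let $W=wA$ be the $A$-bimodule $L(\theta)$.

For an automorphism $\varphi$ of $D$, the line $L(\varphi)$ can be regarded through $A\to A/Dz=D$ as an $A$-$D$ bimodule $P(\varphi)$, or as a $D$-$A$ bimodule $Q(\varphi)$. Put $P_j=P(\tau\sigma^j)$ and $Q_j=Q(\sigma^{-j})$. Consider the context with zero pairings
$$
(A,\ A\times D,\ W\oplus P_j,\ A\oplus Q_j,\ 0,\ 0).
$$
Its ring is
$$
C_j=\begin{pmatrix}A&W&P_j\\ A&A&0\\ Q_j&0&D\end{pmatrix},
$$
in which the product of any two off-diagonal entries is zero. Denote the diagonal idempotents by $e_1,e_2,e_3$.

\begin{lemma}\label{lem.C}
The ring $C_j$ is artinian, exact and locally distributive, and $C_j^\vee\cong C_{j+1}$.
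\end{lemma}

\begin{proof}
Each entry has a chain of sub-bimodules whose factors are lines. Taking the off-diagonal entries first gives such a chain of ideals of $C_j$.

Each $e_lC_je_i$ is uniserial as a left $e_lC_je_l$-module. The map $Y\mapsto(e_1Y,e_2Y,e_3Y)$ therefore embeds the lattice of submodules of $C_je_i$ in a product of three chains. So this lattice is distributive. The same argument applies on the right.

As in Lemma~\ref{lem.double}, $W^\dd\cong W$, $A^\dd\cong A$ and $Q(\varphi)^\dagger\cong P(\varphi^{-1})$. A left $A$-linear map $P(\varphi)\to A$ takes values in $zD$. Hence $P(\varphi)^\dagger$ is a line, generated by the map $f$ with $f(\ell)=z$. For $b\in D$,
$$
(bf)(\ell)=f(\ell b)=\varphi^{-1}(b)z=z\,\sigma^{-1}\varphi^{-1}(b).
$$
So $P(\varphi)^\dagger\cong Q(\sigma^{-1}\varphi^{-1})$. It follows that
$$
P(\varphi)^\dd\cong P(\varphi\sigma),\qquad Q(\varphi)^\dd\cong Q(\sigma^{-1}\varphi).
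$$
Thus $P_j^\dd\cong P_{j+1}$ and $Q_j^\dd\cong Q_{j+1}$, and Corollary~\ref{cor.dual} applies.
\end{proof}

\begin{lemma}\label{lem.Cnon}
If $C_0\cong C_j$, then $j=0$.
\end{lemma}

\begin{proof}
After composing with an inner automorphism, we may assume that the isomorphism permutes the $e_i$. It then fixes each of them. Indeed, only the first row has no zero entry, and only the third diagonal entry is a division ring.

The isomorphism therefore induces an automorphism $\alpha$ of $A=e_1C_je_1$. It also induces bijections, $\alpha$-semilinear on both sides, between the corresponding $A$-bimodules
$$
e_1C_je_i\ot_{e_iC_je_i}e_iC_je_1\qquad(i=2,3).
$$
For $i=2$ this bimodule is $W$. For $i=3$ it is $L(\tau_j)$, where $\tau_j=\sigma^{-j}\tau\sigma^j$ and $A$ acts through $D$. Write the two bijections as
$$
W\to W,\quad w\mapsto wv,\qquad\qquad L(\tau)\to L(\tau_j),\quad\ell\mapsto\ell q,
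$$
with $v\in A^\times$ and $q\in D^\times$.

All elements of $A$ commute with $w$ modulo $Wz$, so they also commute with $wv$ modulo $Wz$. Hence the image of $v$ in $D$ is central, and it lies in $k$ by Lemma~\ref{lem.supp}. After rescaling by $k^\times$, we have $v=1+cz$ with $c\in D$.

Let $a\in Z_0(1,0)\subseteq A$, and write $\alpha(a)=a'+bz$. Since $aw=wa$ and $a\ell=\ell a$,
$$
\theta(\alpha(a))\,v=v\,\alpha(a),\qquad\tau_j(a')\,q=q\,a' .
$$
The coefficient of $z$ in the first equality gives $\delta(a')=c\sigma(a')-a'c$. Applying $\sigma^j$ to this equality and to the second one, we obtain
$$
\sigma^j(a')\in Z_j\bigl(\sigma^j(q^{-1}),\,\sigma^j(c)\bigr).
$$
The map $a\mapsto\sigma^j(a')$ is the restriction of an automorphism of $D$. So $j=0$ by Proposition~\ref{prop.small}.
\end{proof}

\subsection{Periods of duality}

The three families give the second main result.

\begin{theorem}\label{thm.periods}
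Let $k$ be a prime field and $n\in\{2,3,\dots\}\cup\{\infty\}$. Each of the following classes contains countable exact artinian $k$-algebras $R_j$, $j\in\ZZ$, such that $R_j^\vee\cong R_{j+1}$, and such that $R_i$ and $R_j$ are Morita equivalent if and only if $i\equiv j\pmod n$:
\begin{enumerate}
\item hereditary rings with two simple modules and radical square zero;
\item local rings of length four with radical square zero;
\item locally distributive rings with three simple modules.
\end{enumerate}
For $n=\infty$ the congruence means equality. None of these rings has a self-duality. For $n=\infty$ none has an almost self-duality.
\end{theorem}

\begin{proof}
Take $R_j$ to be $T_j$, $O_j$ and $C_j$ respectively, with $j$ read in $G$. The duals are given by \eqref{eq.TO} and Lemma~\ref{lem.C}.

The rings are basic, so Morita equivalent ones are isomorphic. A basic ring and its dual determine each other, so $R_i\cong R_j$ implies $R_0\cong R_{j-i}$. Then $j-i=0$ in $G$, by Lemmas~\ref{lem.TO} and~\ref{lem.Cnon}.

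Finally, a chain of $m$ dualities starting at $R_j$ ends at a ring Morita equivalent to $R_{j+m}$. It can return to $R_j$ only if $m=0$ in $G$.
\end{proof}

\section{Remarks on minimality and open cases}\label{sec.remarks}

\subsection{Shorter bimodules}

The bimodule in the hereditary example has length three. This cannot be lowered.

\begin{proposition}
Let $D$ and $D'$ be division rings, and let $M$ be a $D$-$D'$ bimodule with a chain of one or two lines. Then $\left(\begin{smallmatrix}D&M\\0&D'\end{smallmatrix}\right)$ has a self-duality.
\end{proposition}

\begin{proof}
Identify $D'$ with $D$ by means of the lowest line. Then $M$ is $L(\id)$ or $E(\sigma,\delta)$ for some $\sigma$ and $\delta$. In the first case $M^\dd\cong M$. In the second case $\eps_ib\mapsto\eps_i\sigma(b)$ is a bijection from $E(\sigma,\delta)$ to $E(\sigma,\sigma\delta\sigma^{-1})$ that is $\sigma$-semilinear on both sides. In either case Lemma~\ref{lem.double} and Corollary~\ref{cor.dual} show that the ring is isomorphic to its dual.
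\end{proof}

\subsection{Cases not covered}

None of the rings above is a duo ring, so the conjecture is not decided here for artinian duo rings. The locally distributive rings $C_j$ have non-commutative residue division rings, and we do not know whether commutative ones are possible in that class. The proof of Theorem~\ref{thm.PI} uses characteristic zero and a residue field of infinite transcendence degree. We have not determined whether either is necessary, or whether the ring \eqref{eq.R} has an almost self-duality.

\end{document}
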